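\documentclass[11pt]{article}
\usepackage{indentfirst}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{remark}{Remark}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]

\def\Var{\textup{Var}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}

\begin{document}
\title{Fluctuations and sharp thresholds for the site frequency spectrum of coalescing Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the site frequency spectrum of a sample of size $n$ whose genealogy is coalescing Brownian motion on the line or the circle. Shuai proved a weak law of large numbers for the length of the branches supporting a fixed number $m$ of leaves. We find the limit distribution over the whole range of $m$. The fluctuations are $3/2$-stable when $m=o(\sqrt n)$, the limit is compound Poisson when $m$ is of order $\sqrt n$, and the length is zero with high probability for larger $m$. More generally, linear statistics of the spectrum behave as if all branches were independent. We deduce a necessary and sufficient condition for the law of large numbers over an arbitrary set of frequencies, and a functional limit theorem.
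\end{abstract}

\section{Introduction}

The site frequency spectrum of a sample of $n$ DNA sequences records, for $1\le m\le n-1$, the number $M_{n,m}$ of mutations carried by exactly $m$ sequences. To compare an observed spectrum with a model, one needs its fluctuations as well as its mean. Much is known for well-mixed populations. For Kingman's coalescent, Fu \cite{Fu} computed the first two moments, and Dahmer and Kersting \cite{DK} proved a central limit theorem for the corresponding branch lengths. Birkner, Dahmer, Diehl and Kersting \cite{BDDK} found stable fluctuations for Beta-coalescents. Schweinsberg and Shuai \cite{ScSh} proved asymptotic normality for birth and death processes.

Less is known for spatial populations. Motivated by a model of a population expanding in the plane and by the scaling limit of Norris and Turner \cite{NT}, Shuai \cite{Shuai} took coalescing Brownian motion as the genealogy and proved a weak law of large numbers for each fixed $m$. Ganguly, Schweinsberg and Shuai \cite{GSS} proved laws of large numbers, again for fixed $m$, for geodesics in the directed landscape. For coalescing Brownian motion at a single time, central limit theorems for the number of clusters are due to Glinyanaya and Fomichov \cite{GF} and \'Sniady \cite{Sn}. In this paper we return to the model of \cite{Shuai}. We determine exactly when the law of large numbers holds, the fluctuations around it, and what replaces it when it fails.

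\subsection{Coalescing Brownian motion and its branches}

In coalescing Brownian motion, introduced by Arratia \cite{Ar}, particles follow independent standard Brownian motions until they meet and move together afterwards. The order of the particles is preserved, and any subfamily is again a coalescing Brownian motion. A \emph{block} at time $t$ is a maximal set of particles that have met by time $t$.

We start $n$ particles from $1/n,2/n,\dots,n/n$, either on $\R$ (the linear case) or on $\R/\Z$ (the circular case). The length of the branches supporting $m$ leaves is
$$
L_{n,m}:=\int_0^\infty \#\{\text{blocks of size $m$ at time $t$}\}\,dt,\qquad 1\le m\le n-1.
$$
If mutations fall on the branches at rate $\mu$, then given the genealogy, $M_{n,m}$ is Poisson with mean $\mu L_{n,m}$. Theorem 1.1 of \cite{Shuai} states that $nL_{n,m}\to1$ in probability for fixed $m$.

Multiplying space by $n$ and time by $n^2$ leads to the \emph{infinite system}, which lives on $\R$ and has one particle starting from each integer. Let $H_y$ be the meeting time of particles $y$ and $y+1$. The set $\{y+1,\dots,y+m\}$ is a block at time $t$ exactly when $B_{y,m}\le t<D_{y,m}$, where
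\begin{equation}\label{branch}
B_{y,m}:=\max_{y<z<y+m}H_z,\qquad D_{y,m}:=H_y\wedge H_{y+m},
\end{equation}
and $B_{y,1}=0$. We call $(y,m)$ a \emph{branch} of size $m$, with \emph{walls} $y$ and $y+m$ and length
$$
\ell_{y,m}:=(D_{y,m}-B_{y,m})^+.
$$
We write $\ell_m$ for a random variable with the law of $\ell_{0,m}$ in the infinite system.

\begin{proposition}\label{exact}
For every $m\ge1$,
$$
\E[\ell_m]=1,\qquad \P(\ell_m>0)=\frac6\pi\arctan\frac{\sqrt3}{2m^2+1}.
$$
In the circular case, $\E[L_{n,m}]=(n-m)/n^2$ for all $1\le m\le n-1$.
\end{proposition}

The identity $\E[\ell_m]=1$ is Proposition 1.1 of \cite{Shuai}. The second identity shows that about $n/m^2$ branches contribute to $L_{n,m}$, which explains the threshold $\sqrt n$ below.

\subsection{Limit theorems for the site frequency spectrum}

The following results hold in both the linear and circular cases. Let $(S_t)_{t\ge0}$ be the centered $3/2$-stable L\'evy process with only positive jumps whose L\'evy measure is given by $\Pi((x,\infty))=x^{-3/2}/(2\sqrt\pi)$. Equivalently,
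$$
\E[e^{-\lambda S_t}]=\exp(t\lambda^{3/2}),\qquad\lambda\ge0.
$$
Let $(\Sigma_t)_{t\ge0}$ be the compound Poisson process whose L\'evy measure $\nu$ is given explicitly in \eqref{nu} below. The total mass of $\nu$ is $3\sqrt3/\pi$, and $\E[\Sigma_t]=t$.

\begin{theorem}\label{single}
Let $m=m_n\in\{1,\dots,n-1\}$.
\begin{enumerate}
\item If $m^2/n\to0$, then $(n/m^2)^{1/3}\,(nL_{n,m}-1)\Rightarrow S_1$.
\item If $m^2/n\to c\in(0,\infty)$, then $nL_{n,m}\Rightarrow c\,\Sigma_{1/c}$ and $\P(L_{n,m}=0)\to e^{-3\sqrt3/(\pi c)}$.
\item If $m^2/n\to\infty$, then $\P(L_{n,m}=0)\to1$.
\end{enumerate}
For finitely many such sequences, distinct for each $n$, the convergence is joint and the limits are independent. In particular, $nL_{n,m}\to1$ in probability if and only if $m=o(\sqrt n)$.
\end{theorem}

Behind this is a result on the whole spectrum. Let $\widetilde L_{n,1},\dots,\widetilde L_{n,n-1}$ be independent, where $n^2\widetilde L_{n,m}$ is the sum of a Poisson($n$) number of independent copies of $\ell_m$. For $f:\{1,\dots,n-1\}\to\R$, put
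$$
Q_n(f):=\sum_{m=1}^{n-1}\min\left\{\frac{m|f(m)|^{3/2}}{n^2},\frac{|f(m)|}{n}\right\}.
$$

\begin{theorem}\label{general}
Suppose that the weights $f_n$ satisfy
\begin{equation}\label{hyp}
\sup_nQ_n(f_n)<\infty\qquad\text{and}\qquad\frac1n\sum_{m=1}^{n-1}\big(|f_n(m)|\wedge1\big)\to0.
\end{equation}
Then the sequences
$$
V_n:=\sum_{m=1}^{n-1}f_n(m)\Big(L_{n,m}-\frac1n\Big),\qquad
\widetilde V_n:=\sum_{m=1}^{n-1}f_n(m)\Big(\widetilde L_{n,m}-\frac1n\Big)
$$
are tight, and $\E[e^{i\theta V_n}]-\E[e^{i\theta\widetilde V_n}]\to0$ for every $\theta\in\R$.
\end{theorem}

The first condition in \eqref{hyp} is a normalization. The second holds whenever $f_n$ is supported on $o(n)$ frequencies, and it cannot be dropped (Remark \ref{sharp}). Both are preserved under finite linear combinations, so the theorem applies jointly to several statistics.

\begin{corollary}\label{stable}
Let $w_n\ge0$ be weights with $s_n:=\big(n\sum_m m\,w_n(m)^{3/2}\big)^{2/3}>0$. If $\max_m m^2w_n(m)=o(s_n)$, then
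$$
\frac{n^2}{s_n}\sum_{m=1}^{n-1}w_n(m)\Big(L_{n,m}-\frac1n\Big)\Rightarrow S_1.
$$
\end{corollary}

Next we give the exact range of the law of large numbers when frequencies are pooled, and when it is required to hold uniformly.

\begin{theorem}\label{lln}
Let $A_n\subseteq\{1,\dots,n-1\}$ be nonempty, and let $K_n\in\{1,\dots,n-1\}$.
\begin{enumerate}
\item We have $|A_n|^{-1}\sum_{m\in A_n}nL_{n,m}\to1$ in probability if and only if
$$
\frac1{|A_n|}\sum_{m\in A_n}\min\Big\{1,\frac{m}{\sqrt{n|A_n|}}\Big\}\to0.
$$
\item We have $\max_{m\le K_n}|nL_{n,m}-1|\to0$ in probability if and only if $K_n=o(n^{1/4})$.
\end{enumerate}
\end{theorem}

Finally we describe the cumulative spectrum, both below and at the scale $n$.

\begin{theorem}\label{cumulative}
\begin{enumerate}
\item If $K_n\to\infty$ and $K_n=o(n)$, then in the Skorokhod $J_1$ topology,
$$
\bigg(\Big(\frac n{K_n}\Big)^{4/3}\sum_{m\le xK_n}\Big(L_{n,m}-\frac1n\Big)\bigg)_{0\le x\le1}\Rightarrow\big(S_{x^2/2}\big)_{0\le x\le1}.
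$$
\item Take all samples from one coalescing Brownian motion started from the rational points of $[0,1]$, or of $\R/\Z$. Then $\sum_mL_{n,m}\delta_{m/n}$ converges weakly, almost surely, to a purely atomic random measure $\Xi$ whose total mass is finite and not constant. In the circular case, $\E[\Xi(dx)]=(1-x)\,dx$. The statistics $V_n$ of Theorem \ref{general} are asymptotically independent of $\Xi$.
\end{enumerate}
\end{theorem}

\begin{remark}
Let $m=o(\sqrt n)$, and let the mutation rate $\mu_n$ satisfy $\lambda_n:=\mu_n/n\to\infty$. Theorem \ref{single} and the conditional central limit theorem for Poisson variables give
$$
M_{n,m}=\lambda_n+\lambda_n^{1/2}G_n+\lambda_n(m^2/n)^{1/3}S^{(n)},
$$
where $(G_n,S^{(n)})$ converges in law to a standard normal variable and an independent copy of $S_1$. So the fluctuations of $M_{n,m}$ change from Gaussian to stable at $\mu_n\asymp n^{5/3}m^{-4/3}$.
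\end{remark}

Truncation, comparison with sub-systems, and the tail exponent $3/2$ for fixed $m$ appear in \cite{Shuai}. Our main additional tool is that branches without a common wall have negatively correlated lengths. We derive this from the van den Berg--Kesten--Reimer inequality \cite{BK,Re}. That inequality has been applied to coalescing paths before, for example by Sarkar and Sun \cite{SaSu}, and by Urb\'an \cite{Ur}, who uses dual paths to separate pairs of particles. Other negative correlation inequalities for coalescing Brownian motion are proved by Greven, Sun and Winter \cite{GSW}. The observation needed here is that the whole life of a branch is certified by dual paths ending at its two walls. Long branches are handled by a classical blocking argument, as in Davis \cite{Da}.

Throughout, $C$ is an absolute constant which may change between occurrences. In particular, it does not depend on $m$.

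\section{Results for coalescing Brownian motion}

Two independent Brownian motions started at distance $x$ have not met by time $t$ with probability $p_t(x):=\operatorname{erf}(x/(2\sqrt t))\le x/\sqrt t$. Hence, for $a\ge0$ and $\delta>0$,
\begin{equation}\label{wall}
\P(H_y>t)\le t^{-1/2},\qquad \E[(aH_y)\wedge\delta]\le2\sqrt{a\delta}.
\end{equation}

The next lemma is classical. Its first two parts are the Pfaffian formulas for the exit time from a Weyl chamber; see \cite{DO}. For the third, note that the two gaps form, after a linear change of variables, a planar Brownian motion in a wedge of angle $\pi/3$, and that the polar angle is a bounded harmonic function.

\begin{lemma}\label{classical}
Consider independent Brownian motions on $\R$, and write $p=p_t$.
\begin{enumerate}
\item Three particles with initial gaps $a,c$ have no collision by time $t$ with probability $p(a)+p(c)-p(a+c)$.
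\item Four particles with initial gaps $a,b,c$ have no collision by time $t$ with probability $p(a)p(c)-p(a+b)p(b+c)+p(a+b+c)p(b)$.
\item For three particles with initial gaps $1,d$, the second gap closes first with probability
$$
\alpha(d):=\frac3\pi\arctan\frac{\sqrt3}{2d+1}.
$$
\end{enumerate}
\end{lemma}

\begin{lemma}[Negative correlation]\label{bk}
In the infinite system, suppose that none of $y'$, $y'+m'$, $z$ belongs to $\{y,y+m\}$. Then for all $s,t\ge0$,
\begin{align}
\P(\ell_{y,m}>s,\ \ell_{y',m'}>t)&\le\P(\ell_{y,m}>s)\,\P(\ell_{y',m'}>t),\label{bk1}\\
\P(\ell_{y,m}>s,\ H_z>t)&\le\P(\ell_{y,m}>s)\,\P(H_z>t).\label{bk2}
\end{align}
\end{lemma}

\begin{proof}
Reimer's inequality \cite{Re} states that $\P(E\,\square\,F)\le\P(E)\P(F)$ for events depending on finitely many independent signs. Here $E\,\square\,F$ is the event that there are two disjoint sets of signs whose values force $E$ and $F$, respectively.

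We use the standard duality for coalescing random walks; see \cite{SSS}. Attach independent fair signs $\omega(x,j)$ to the points $(x,j)\in\Z^2$ with $j\ge0$ and $x+j$ even. A forward path steps from $(x,j)$ to $(x+\omega(x,j),j+1)$. A dual path steps from $(x,j+1)$ to $(x-\omega(x,j),j)$ and ends at level $0$. Paths of the same kind coalesce when they meet, and a dual path never crosses a forward path.

Fix $r\ge1$, start particle $y$ from $(2ry,0)$, and put $I_y=(2ry,2r(y+1))$. Define $H^r_y$ and $\ell^r_{y,m}$ from these walks as before. The non-crossing property gives two equivalences.
\begin{itemize}
\item We have $H^r_z>j$ if and only if some dual path from level $j$ ends in $I_z$.
\item The set $\{y+1,\dots,y+m\}$ is a block at time $j$ if and only if, for some $x$, the dual paths from $(x-1,j)$ and $(x+1,j)$ end in $I_y$ and $I_{y+m}$, respectively.
\end{itemize}
For the second one, if the set is a block, take $x$ to be its position. Conversely, two such dual paths force particles $y+1,\dots,y+m$ to be at $x$ at time $j$, and keep particles $y$ and $y+m+1$ away from $x$.

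Now $\ell^r_{y,m}>s$ means that this set is a block at two times $j\le j'$ with $j'-j+1>s$. When this happens, it is forced by the signs along at most four dual paths, all ending in $I_y\cup I_{y+m}$. Dual paths ending in different intervals have no common vertex, so they use disjoint sets of signs. Thus, for the walks, the two events on the left of \eqref{bk1} occur disjointly whenever they both occur, and likewise for \eqref{bk2}. If we only allow dual paths starting below a given level, the events depend on finitely many signs and Reimer's inequality applies. Letting that level tend to infinity proves both inequalities for the walks.

As $r\to\infty$, Donsker's theorem shows that any finite family of the variables $H^r_y/(4r^2)$ converges jointly in law to the corresponding $H_y$, since independent Brownian paths cross immediately after they meet. Branch lengths are continuous functions of finitely many $H_y$. This gives \eqref{bk1} and \eqref{bk2} for $s,t$ outside a countable set, and then for all $s,t\geq 0$ by right continuity.
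\end{proof}

We also need the total length of the tree. In the system started from the rational points of $[0,1]$ or $\R/\Z$, let $N(t)$ be the number of blocks at time $t$. Put $\tau=\inf\{t:N(t)=1\}$ and $\Lambda=\int_0^\tau N(t)\,dt$. Then $\sum_mL_{n,m}\le\Lambda$ for every $n$.

\begin{lemma}\label{total}
We have $0<\Lambda<\infty$ almost surely, and $\P(\Lambda<\epsilon)>0$ for every $\epsilon>0$.
\end{lemma}

\begin{proof}
Counting the neighboring pairs that have not met, on finer and finer grids, gives $\E[N(t)]\le1+t^{-1/2}$. So $N$ is locally integrable and $N(1)<\infty$. It follows that $\tau$ and $\Lambda$ are finite, and both are clearly positive.

For $s\le1$, Markov's inequality gives $\int_0^sN(t)\,dt+sN(s)\le10\sqrt s$ with probability at least $1/2$. Given the past at time $s$, the finitely many blocks all coalesce by time $2s$ with positive probability. If both events occur, then $\Lambda\le10\sqrt s$.
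\end{proof}

\section{A single branch}

In this section we write $B=B_{0,m}$ and $D=D_{0,m}$. For $m\ge2$, these are determined by the four particles $0,1,m,m+1$.

\subsection{The tail distribution}

\begin{lemma}\label{tail}
For all $m\ge1$ and $t>0$,
$$
\P(\ell_m>t)\le\P(D>t)\le C\min\{mt^{-3/2},t^{-1}\}.
$$
Moreover, $\P(\ell_m>t)=(1+o(1))\,m/(2\sqrt\pi\,t^{3/2})$ as $t/m^2\to\infty$, uniformly in $m$.
\end{lemma}

\begin{proof}
Write $\P(D>t)=g_t+\bar g_t$, where $g_t=\P(B\le t<D)$ and $\bar g_t=\P(B\wedge D>t)$. By inclusion-exclusion,
\begin{equation}\label{g}
\begin{split}
g_t&=2p_t(m)-p_t(m-1)-p_t(m+1)\\
&=\int_{-1}^1(1-|u|)\,\frac{m+u}{2\sqrt\pi\,t^{3/2}}\,e^{-(m+u)^2/(4t)}\,du.
\end{split}
\end{equation}
So $g_t$ satisfies both the bound and the asymptotics in the statement.

Put $p=p_1$, $\eta=t^{-1/2}$ and $z=m\eta$. The function $p$ is odd and all its derivatives are bounded. By Lemma \ref{classical} and Taylor's formula,
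\begin{align*}
\bar g_t&=p(\eta)^2-p(z)^2+p(z+\eta)p(z-\eta)\\
&=\eta^2\big(p'(0)^2-p'(z)^2+p(z)p''(z)\big)+O(\eta^4).
\end{align*}
The expression in parentheses is even in $z$ and vanishes at $0$, so it is $O(z^2)$. Hence $\bar g_t\le Cm^2t^{-2}$. Four non-colliding particles contain two independent pairs, so also $\bar g_t\le p_t(1)^2\le t^{-1}$. The geometric mean of these bounds is $Cmt^{-3/2}$, which proves the first claim. For the second, observe that for every $\epsilon>0$,
$$
g_{(1+\epsilon)t}-\bar g_{\epsilon t}\le\P\big(B\le\epsilon t,\ D>(1+\epsilon)t\big)\le\P(\ell_m>t)\le g_t+\bar g_t,
$$
and that $m^2t^{-2}=o(mt^{-3/2})$ as $t/m^2\to\infty$.
\end{proof}

\subsection{The exact formulas}

\begin{proof}[Proof of Proposition \ref{exact}]
For $x>0$, the function $t\mapsto xe^{-x^2/(4t)}/(2\sqrt\pi t^{3/2})$ is a probability density. Integrating \eqref{g} over $t$ therefore gives $\E[\ell_m]=1$.

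The variables $B$ and $B\vee H_m$ are the times at which particle $1$ meets particles $m$ and $m+1$. By reflection symmetry and Lemma \ref{classical},
\begin{align*}
\P(\ell_m>0)&=2\,\P(B<H_0<H_m)\\
&=2\,\P(B<H_0)-2\,\P(B\vee H_m<H_0)=2\alpha(m-1)-2\alpha(m).
\end{align*}
The subtraction formula for the arctangent gives the stated value.

On a circle of length $n$, the length of the arc from one particle to another is a Brownian motion with generator $\partial_x^2$, absorbed at $0$ and $n$. Let $F_t(x)$ be the probability that, starting from $x$, it is absorbed at $0$ by time $t$. The function $u(x)=\int_0^\infty(1-x/n-F_t(x))\,dt$ is the expected absorption time on the event of absorption at $0$. It solves $u''(x)=-(1-x/n)$, so it is a cubic polynomial and its second difference equals $u''$. As in \eqref{g}, the expected time during which $m$ given consecutive particles form a block is
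$$
\int_0^\infty\big(F_t(m-1)-2F_t(m)+F_t(m+1)\big)\,dt=-u''(m)=1-\frac mn.
$$
Summing over the $n$ positions and dividing by $n^2$ completes the proof.
\end{proof}

We record some consequences. Put $q_m(a):=\min\{ma^{3/2},a\}$ for $a\ge0$, so that $Q_n(f)=n\sum_mq_m(|f(m)|/n^2)$. For $0<\delta\le1$, Proposition \ref{exact} and integration of the bounds in Lemma \ref{tail} give
\begin{gather}
\P(\ell_m>0)\le Cm^{-2},\qquad \P(a\ell_m>\delta)\le C\delta^{-3/2}q_m(a),\label{est1}\\
\E\big[((a\ell_m)\wedge\delta)^2\big]\le C\sqrt\delta\,ma^{3/2},\qquad \E\big[(a\ell_m)^2\wedge(a\ell_m)\big]\le Cq_m(a).\label{est2}
\end{gather}

\subsection{The scaling limit}

For $|v|<u$, put $\rho=1+2u^2+v^2$ and $\chi(z)=(\rho-2z)^{-5/2}+(\rho+2z)^{-5/2}$. With $\chi'$ denoting the derivative in $z$ at fixed $\rho$, set
$$
\kappa(u,v):=\frac3{2\pi}\Big((u^2-v^2)\chi'(u)-2u\big(\chi(u)-\chi(v)\big)\Big).
$$
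For $s\ge0$, with the convention $p_0\equiv1$, define
\begin{equation}\label{nu}
\nu((s,\infty)):=\iint_{|v|<u}\kappa(u,v)\big(p_s(u-v)+p_s(u+v)-p_s(2u)\big)\,du\,dv.
\end{equation}

\begin{lemma}\label{scaling}
Formula \eqref{nu} defines a measure on $(0,\infty)$ without atoms, with mass $3\sqrt3/\pi$ and first moment $1$. For every $s\ge0$, we have $m^2\,\P(\ell_m>m^2s)\to\nu((s,\infty))$ as $m\to\infty$.
\end{lemma}

\begin{proof}
Let $m\ge2$, and divide space by $m$ and time by $m^2$. Until the first collision, the three gaps between particles $0,1,m,m+1$ have the law of $(Y_2-Y_3,\,Y_1-Y_2,\,Y_2+Y_3)$, where $Y$ is a standard Brownian motion in $\R^3$ started from $(1,1/m,0)$. The branch has positive length when $Y$ leaves the chamber $\{y_1>y_2>|y_3|\}$ through the face $\{(u,u,v):|v|<u\}$. Given the exit point, by Lemma \ref{classical}, the rescaled length exceeds $s$ with probability $p_s(u-v)+p_s(u+v)-p_s(2u)$.

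The reflections in the faces of the chamber generate the group of permutations and even sign changes of the coordinates. By the method of images, the Green function of $Y$ in the chamber is
$$
G_m(y)=\frac1{2\pi}\sum_{i=1}^3\sum_{\sigma,\sigma'=\pm1}\left(\frac1{|y-\sigma e_i-\sigma'e_{i+1}/m|}-\frac1{|y-\sigma e_i-\sigma'e_{i+2}/m|}\right).
$$
Here the $e_i$ are the unit coordinate vectors and indices are taken modulo $3$. The exit density is half the inward normal derivative of $G_m$. With respect to $du\,dv$, it equals $\frac12(\partial_1-\partial_2)G_m(u,u,v)$.

The face is at distance at least $1/\sqrt2$ from the six points $\pm e_i$. Taylor's formula therefore shows that $m^2|\nabla G_m(y)|\le C(1+|y|)^{-4}$ on the face, and that $m^2\nabla G_m\to\nabla G$ there, where
$$
G(y)=\frac3{2\pi}\sum_{i=1}^3(y_{i+1}^2-y_{i+2}^2)\big(|y-e_i|^{-5}+|y+e_i|^{-5}\big).
$$
Since $(\partial_1-\partial_2)|y|^2=0$ on the face, differentiation gives $\frac12(\partial_1-\partial_2)G(u,u,v)=\kappa(u,v)$. Thus $\kappa$ is nonnegative and integrable, the function \eqref{nu} is continuous in $s$, and the claimed limit follows by dominated convergence. The mass and the first moment follow from Proposition \ref{exact}. For the latter we use the domination $m^2\P(\ell_m>m^2s)\le C(1\wedge s^{-3/2})$.
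\end{proof}

\section{Approximation by independent branches}

\subsection{Branch lengths in sub-systems}

We consider the array $(\ell_{y,m})_{1\le y\le n,\,1\le m<n}$ in two \emph{models}. The first is the infinite system. The second is the system of $n$ equally spaced particles on a circle of length $n$. On the circle, $H_y\in(0,\infty]$ is the time at which the arc from particle $y$ to particle $y+1$ shrinks to a point, indices are taken modulo $n$, and branches are defined by \eqref{branch}.

In the circular case, $n^2L_{n,m}=\sum_{y=1}^n\ell_{y,m}$. In the linear case, we identify the sample with particles $1,\dots,n$ of the infinite system, and this identity holds up to the error
$$
\Delta_m:=\Big|n^2L_{n,m}-\sum_{y=1}^n\ell_{y,m}\Big|.
$$

\begin{lemma}\label{edge}
We have $\P(\Delta_m\ne0)\le C/m$. For any $a_m\ge0$,
$$
\E\Big[1\wedge\sum_ma_m\Delta_m\Big]\le C\sum_m\sqrt{a_m}.
$$
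\end{lemma}

\begin{proof}
The branches with $1\le y\le n-m-1$ contribute equally to both terms. The sample has two further possible blocks of size $m$, one at each end. Their lifetimes are at most $H_m$ and $H_{n-m}$, and each is positive with probability $\alpha(m-1)\le C/m$. They are handled by \eqref{wall}. The sum has $m+1$ further terms. Each is positive with probability at most $Cm^{-2}$ and satisfies $\E[1\wedge(a_m\ell_{y,m})]\le a_m\wedge Cm^{-2}\le C\sqrt{a_m}/m$.
\end{proof}

\begin{lemma}\label{local}
Let $A=A_n\subseteq\{1,\dots,n-1\}$ be nonempty with $|A|=o(n)$. Put $T=n^{3/2}|A|^{1/2}=o(n^2)$ and $R=\lceil n^{1/2}T^{1/4}\rceil=o(n)$. The following hold in both models.
\begin{enumerate}
\item With probability tending to $1$, we have $D_{y,m}<T$ for all $1\le y\le n$ and $m\in A$.
\item Fix $k$. Let $J_1,\dots,J_k\subseteq\{1,\dots,n\}$ be intervals with at most $3n/4$ elements each, whose mutual distances modulo $n$ are at least $10R$. Then the joint law of the arrays $(\ell_{y,m})_{y\in J_j,m\in A}$, $1\le j\le k$, is within $o(1)$ in total variation of the law obtained by taking them from $k$ independent infinite systems.
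\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the event that every particle with index in $[-n,2n]$ moves by less than $R$ up to time $T$. On the circle, we measure displacement after lifting the paths to $\R$. Since order is preserved, $\mathcal G$ occurs if the particles on a grid of mesh $\lfloor R/2\rfloor$ move by less than $R/2$. With $\beta=n/\sqrt T\to\infty$, the reflection principle gives
$$
\P(\mathcal G^c)\le C(n/R)e^{-R^2/(8T)}\le C\beta^{1/2}e^{-\beta/8}\to0.
$$

For each $j$, consider the group of particles within distance $3R$ of $J_j$. Until one of these particles has moved by $R$, different groups cannot meet, and no group can meet itself around the circle. Up to that time they move as $k$ independent systems on the line. Consequently:
\begin{itemize}
\item[($*$)] The model can be coupled with $k$ independent infinite systems so that, with probability tending to $1$, each $H_z\wedge T$ with $z$ within $2R$ of $J_j$ equals its counterpart in the $j$th system.
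\end{itemize}

In the infinite system, part 1 fails with probability at most $Cn|A|/T\to0$, by Lemma \ref{tail}. On the circle, choose eight evenly spaced arcs of $\lfloor3n/4\rfloor$ walls. Any two walls lie in a common arc. In the infinite system, any two distinct walls $z,z'$ satisfy $\P(H_z\wedge H_{z'}\ge T)\le C/T$. Applying ($*$) with $k=1$ to each arc, using rotation invariance, bounds the probability of failure by $Cn|A|/T+o(1)$.

Now suppose that $\mathcal G$ and the event in part 1 occur, and let $m\in A$. No block meeting $\{1,\dots,n+1\}$ has more than $2R$ particles before time $T$, so $\ell_{y,m}=0$ if $m>2R$. If $m\le2R$, then $\ell_{y,m}=(D_{y,m}\wedge T-B_{y,m}\wedge T)^+$. The same holds with high probability in each of the $k$ infinite systems, so part 2 follows from ($*$).
\end{proof}

We will often split the range $1\le y\le n$ into two halves and apply part 2 with $k=1$ to each. In this way, to show that a sum over branches with sizes in $A$ is small in probability, it is enough to work in the infinite system.

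\subsection{Short branches}

\begin{lemma}\label{variance}
Let $\delta\in(0,1]$, and let $a_m\ge0$ vanish for all but finitely many $m$. Let $h_m$ be continuous nondecreasing functions on $[0,\infty)$ with $0\le h_m(x)\le(a_mx)\wedge\delta$. In the infinite system, for any set $J$ of at most $n$ integers,
$$
\Var\Big(\sum_{y\in J}\sum_mh_m(\ell_{y,m})\Big)\le C\sqrt\delta\;n\sum_mma_m^{3/2}.
$$
\end{lemma}

\begin{proof}
Expand the variance as a sum of covariances. The diagonal terms satisfy the bound by \eqref{est2}. For two branches without a common wall, integrating \eqref{bk1} over the levels of the two functions shows that the covariance is nonpositive.

It remains to consider distinct branches $(y,m)$ and $(y',m')$ with a common wall, where we may assume $m\le m'$. Let $z$ be the wall of $(y,m)$ that is not shared. Then $\ell_{y,m}\le H_z$. By \eqref{bk2}, \eqref{wall} and $\E[\ell_{m'}]=1$, the covariance is at most
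$$
\E\big[((a_mH_z)\wedge\delta)\,a_{m'}\ell_{y',m'}\big]\le2\sqrt{\delta a_m}\;a_{m'}.
$$
A given branch shares a wall with at most four branches of each size. So these terms contribute at most $C\sqrt\delta\,n\sum_{m\le m'}a_m^{1/2}a_{m'}$. Using $X^{1/3}Y^{2/3}\le X+Y$ for $X,Y\geq0$, we get
$$
\sum_{m\le m'}a_m^{1/2}a_{m'}\le\sum_{m\le m'}\left(\Big(\frac m{m'}\Big)^{4/3}a_m^{3/2}+\Big(\frac{m'}m\Big)^{2/3}a_{m'}^{3/2}\right)\le7\sum_mma_m^{3/2},
$$
because $\sum_{m'\ge m}(m/m')^{4/3}\le4m$ and $\sum_{m\le m'}(m'/m)^{2/3}\le3m'$.
\end{proof}

\subsection{Long branches}

Suppose that the numbers $a_m\ge0$, which may depend on $n$, satisfy the following for some constant $Q$:
\begin{equation}\label{sparse}
a_m=0\ \text{ outside a set $A\subseteq\{1,\dots,n-1\}$ with }|A|=o(n),\qquad n\sum_mq_m(a_m)\le Q.
\end{equation}
Apply the Cauchy--Schwarz inequality to the terms with $m^2a_m\ge1$, where $q_m(a_m)=a_m$, and H\"older's inequality to the others. Since $\sum_{m\in A}m^{-1/2}\le2|A|^{1/2}$, this gives
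\begin{equation}\label{root}
\sum_m\sqrt{a_m}\le\Big(\frac{Q|A|}n\Big)^{1/2}+\Big(\frac Qn\Big)^{1/3}\Big(\sum_{m\in A}m^{-1/2}\Big)^{2/3}\to0.
\end{equation}

\begin{lemma}\label{long}
Assume \eqref{sparse} and fix $\delta\in(0,1]$. Let $\psi_m$ be measurable real functions, which may depend on $n$, such that $\psi_m(x)=0$ whenever $a_mx\le\delta$. Then in both models,
$$
\E\Big[\exp\Big(i\sum_{y=1}^n\sum_m\psi_m(\ell_{y,m})\Big)\Big]-\exp\Big(n\sum_m\E\big[e^{i\psi_m(\ell_m)}-1\big]\Big)\to0.
$$
\end{lemma}

\begin{proof}
Call $(y,m)$ \emph{long} if $a_m\ell_{y,m}>\delta$. By \eqref{est1},
$$
n\sum_m\P(a_m\ell_m>\delta)\le\lambda:=CQ\delta^{-3/2}.
$$
Fix $k\ge2$ and take $R$ from Lemma \ref{local}. Split $\{1,\dots,n\}$ into intervals $J_1,\dots,J_k$ with at most $n/k$ elements, each followed by a separating interval with $10R$ elements. By Lemma \ref{local}, the probability that a long branch has its left wall in a separating interval is at most $10k\lambda R/n+o(1)\to0$. By the same lemma, the first term in the statement is therefore $\prod_{j=1}^k\varphi_j+o(1)$, where
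$$
\varphi_j:=\E\Big[\exp\Big(i\sum_{y\in J_j}\sum_m\psi_m(\ell_{y,m})\Big)\Big]
$$
is computed in the infinite system. The second term is $\prod_{j=1}^ke^{z_j}+o(1)$, where $z_j:=|J_j|\sum_m\E[e^{i\psi_m(\ell_m)}-1]$. Note that $|z_j|\le2\lambda/k$ and $\operatorname{Re}z_j\le0$.

Let $Z_j$ be the number of long branches with $y\in J_j$ in the infinite system. For pairs without a common wall we use \eqref{bk1}. For pairs with a common wall, we bound the length of the second branch by $H_z$, where $z$ is its other wall, and use \eqref{bk2} and \eqref{wall}. With \eqref{root}, this yields
$$
\E[Z_j(Z_j-1)]\le(\lambda/k)^2+4\lambda\sum_m\sqrt{a_m/\delta}=(\lambda/k)^2+o(1).
$$
For real numbers $x_l$ of which at most $Z$ are nonzero,
$$
\Big|e^{i\sum_lx_l}-1-\sum_l(e^{ix_l}-1)\Big|\le3Z(Z-1).
$$
Hence $|\varphi_j-e^{z_j}|\le3\E[Z_j(Z_j-1)]+|z_j|^2/2\le5(\lambda/k)^2+o(1)$. All factors have modulus at most $1$, so the two products differ by at most $5\lambda^2/k+o(1)$. Now let $k\to\infty$.
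\end{proof}

\subsection{Proof of Theorem \ref{general}}

By the definition of $\widetilde L_{n,m}$, we have $\E[e^{i\theta\widetilde V_n}]=e^{\Psi_n(\theta)}$, where
\begin{equation}\label{Psi}
\Psi_n(\theta)=n\sum_m\E\Big[e^{i\theta f_n(m)\ell_m/n^2}-1-\frac{i\theta f_n(m)\ell_m}{n^2}\Big],\qquad|\Psi_n(\theta)|\le CQ_n(\theta f_n).
\end{equation}
The bound comes from \eqref{est2}. Since $Q_n(\theta f_n)\le|\theta|Q_n(f_n)$ for $|\theta|\le1$, the sequence $\widetilde V_n$ is tight. Once the characteristic functions have been compared, the tightness of $V_n$ follows from L\'evy's continuity theorem along subsequences. Replacing $f_n$ by $\theta f_n$, we may assume $\theta=1$.

By \eqref{hyp} and Markov's inequality, there is a sequence $\epsilon_n\to0$ such that $|f_n(m)|>\epsilon_n$ for only $o(n)$ values of $m$. Setting the other weights to zero changes $V_n$ by at most $\epsilon_n(1+\sum_mL_{n,m})$, which tends to zero in probability by Lemma \ref{total}. It changes $\widetilde V_n$ by at most $2\epsilon_n$ in $L^1$. We may therefore assume that $a_m:=|f_n(m)|/n^2$ satisfies \eqref{sparse}.

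Let $\sigma_m$ be the sign of $f_n(m)$, and fix $\delta\in(0,1]$. By Lemma \ref{edge} and \eqref{root}, we have $V_n-U_n-W_n\to0$ in probability, where
\begin{equation}\label{split}
\begin{split}
U_n&:=\sum_m\sigma_m\sum_{y=1}^n\Big((a_m\ell_{y,m})\wedge\delta-\E[(a_m\ell_m)\wedge\delta]\Big),\\
W_n&:=\sum_m\sigma_m\sum_{y=1}^n\Big((a_m\ell_{y,m}-\delta)^+-\E[(a_m\ell_m-\delta)^+]\Big).
\end{split}
\end{equation}
Decompose $\widetilde V_n=\widetilde U_n+\widetilde W_n$ in the same way. Lemma \ref{long}, with $\psi_m(x)=\sigma_m(a_mx-\delta)^+$, gives $\E[e^{iW_n}]-\E[e^{i\widetilde W_n}]\to0$.

To bound $U_n$, we split the range of $y$ in two and pass to the infinite system by Lemma \ref{local}. By \eqref{est1}, the terms with $m^2a_m\ge1$ have total $L^1$ norm at most
$$
C\delta n\sum_{m:\,m^2a_m\ge1}m^{-2}\le C\delta n\sum_{m:\,m^2a_m\ge1}a_m\le CQ\delta.
$$
The remaining terms form two sums, one for each sign. By Lemma \ref{variance}, each has variance at most $CQ\sqrt\delta$. Thus
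$$
\limsup_{n\to\infty}\E[|U_n|\wedge1]\le C\big(Q\delta+Q^{1/2}\delta^{1/4}\big).
$$
The same bound holds for $\widetilde U_n$, using \eqref{est2} and the formula for the variance of a compound Poisson variable. Letting $\delta\to0$ completes the proof. \qed

\section{Proof of the limit theorems}

\subsection{Stable and compound Poisson limits}

\begin{proof}[Proof of Corollary \ref{stable}]
Put $a_m=w_n(m)/s_n$ and $f_n(m)=n^2a_m$. Then $n\sum_mma_m^{3/2}=1$, and $f_n(m)=o(n^2/m^2)$ uniformly in $m$. So \eqref{hyp} holds. By Lemma \ref{tail}, the function $\pi_n(x):=n\sum_m\P(a_m\ell_m>x)$ is at most $Cx^{-3/2}$ and converges to $\Pi((x,\infty))$. Dominated convergence gives
$$
\Psi_n(\theta)=\int_0^\infty i\theta(e^{i\theta x}-1)\pi_n(x)\,dx\to\int_0^\infty(e^{i\theta x}-1-i\theta x)\,\Pi(dx).
$$
Hence $\widetilde V_n\Rightarrow S_1$, and Theorem \ref{general} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{single}]
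Part 1 is Corollary \ref{stable} with $w_n=\mathbf 1_{\{m\}}$ and $s_n=(nm)^{2/3}$.

For part 2, the weights $f_n=n\mathbf 1_{\{m\}}$ satisfy \eqref{hyp}. The variable $n\widetilde L_{n,m}$ is compound Poisson. By Lemma \ref{scaling}, the tail of its L\'evy measure satisfies
$$
n\P(\ell_m>nx)\to c^{-1}\nu((x/c,\infty)),\qquad x\ge0.
$$
Hence $nL_{n,m}\Rightarrow c\Sigma_{1/c}$. Lemmas \ref{edge} and \ref{local} and a union bound give
$$
\P(0<nL_{n,m}\le\epsilon)\le n\P(0<\ell_m\le\epsilon n)+o(1)\to c^{-1}\nu((0,\epsilon/c]).
$$
The right side vanishes as $\epsilon\to0$, so $\P(L_{n,m}=0)\to\P(\Sigma_{1/c}=0)=e^{-3\sqrt3/(\pi c)}$.

In part 3, the same lemmas give $\P(L_{n,m}>0)\le Cn/m^2+o(1)\to0$. For joint convergence, apply Theorem \ref{general} to linear combinations of the weights used above, and use the independence of the $\widetilde L_{n,m}$. The last assertion follows by passing to subsequences along which $m^2/n$ converges in $[0,\infty]$.
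\end{proof}

\subsection{Laws of large numbers}

\begin{proof}[Proof of Theorem \ref{lln}]
For part 1, write $A=A_n$ and take $f_n=(n/|A|)\mathbf 1_A$. The quantity in the criterion equals $Q_n(f_n)$, which is at most $1$. We must show that $V_n\to0$ in probability if and only if $Q_n(f_n)\to0$.

At least half of the elements of $A$ are at least $|A|/2$, so $Q_n(f_n)\ge\frac14\sqrt{|A|/n}$. Thus $Q_n(f_n)\to0$ implies $|A|=o(n)$, and then $V_n\to0$ by \eqref{Psi} and Theorem \ref{general}.

Conversely, suppose that $Q_n(f_n)\ge2\epsilon>0$ along a subsequence. We may assume that either $|A|\ge cn$ for some $c>0$, or $|A|=o(n)$. In the first case, Lemma \ref{total} gives $\P(V_n\le-1/2)\ge\P(\Lambda\le c/2)>0$. In the second case, the set
$$
A':=\big\{m\in A:m\ge\epsilon\sqrt{n|A|}\big\}
$$
has at least $\epsilon|A|$ elements. By \eqref{est1}, with probability at least $e^{-C/\epsilon^2}$ we have $\widetilde L_{n,m}=0$ for all $m\in A'$. The sum $\sum_{m\in A\setminus A'}f_n(m)\widetilde L_{n,m}$ is independent of this event and has mean at most $1-\epsilon$. By Markov's inequality,
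$$
\P(\widetilde V_n\le-\epsilon/2)\ge(\epsilon/2)\,e^{-C/\epsilon^2}.
$$
So $\widetilde V_n$ does not tend to zero, and by Theorem \ref{general} neither does $V_n$.

For part 2, write $K=K_n$, and put $a_m=1/n$ for $m\le K$ and $a_m=0$ otherwise. If $K=O(n^{1/4})$, then \eqref{sparse} holds, and Lemma \ref{edge} lets us replace $nL_{n,m}$ by $n^{-1}\sum_y\ell_{y,m}$ uniformly in $m\le K$.

Suppose that $K=o(n^{1/4})$. By Lemma \ref{local}, it suffices to treat each half of the range of $y$ in the infinite system. By Lemma \ref{tail}, the probability that one of the lengths involved exceeds $n$ is at most $CK^2/\sqrt n\to0$. Truncating the lengths at $n$ changes the mean of $n^{-1}\sum_y\ell_{y,m}$ by at most $Cm/\sqrt n$. By Lemma \ref{variance} with $\delta=1$, the truncated sum has variance at most $Cm/\sqrt n$. These variances add up to at most $CK^2/\sqrt n\to0$, so Chebyshev's inequality and a union bound give the uniform convergence.

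Otherwise, by passing to a subsequence and decreasing $K$, we may assume $K\sim cn^{1/4}$ with $c>0$. Apply Lemma \ref{long} with $\psi_m(x)=\theta\mathbf 1_{\{x>2n\}}$ for $m\le K$. With Lemma \ref{tail}, it shows that the number of branches with $m\le K$ and $\ell_{y,m}>2n$ converges to a Poisson variable with mean $c^2/(8\sqrt{2\pi})$. Any such branch forces $n^{-1}\sum_y\ell_{y,m}>2$, so uniform convergence fails.
\end{proof}

\subsection{The cumulative spectrum}

\begin{proof}[Proof of Theorem \ref{cumulative}, part 1]
Write $K=K_n$. Put $a_m=a:=(nK^2)^{-2/3}$ for $m\le K$, and $a_m=0$ otherwise. Then $nma^{3/2}=m/K^2$ and $K^2a\to0$, and \eqref{sparse} holds. Let $U_n(x)$ and $W_n(x)$ be the sums \eqref{split} with $\sigma_m=1$, restricted to $m\le xK$. By Lemma \ref{edge} and \eqref{root}, the process in the statement equals $U_n(x)+W_n(x)$ up to an error that tends to zero uniformly in probability.

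By Lemmas \ref{long} and \ref{tail}, the points $(m/K,a\ell_{y,m})$ in $[0,1]\times(\delta,\infty)$ converge to a Poisson process with intensity $x\,dx\,\Pi(dz)$. This is the process of jumps of $(S_{x^2/2})$ larger than $\delta$. Its finitely many points have distinct first coordinates in $(0,1)$. The centering of $W_n(x)$ converges uniformly to $\frac{x^2}2\int(z-\delta)^+\Pi(dz)$. Hence $W_n$ converges in the $J_1$ topology to the compensated sum of $(z-\delta)^+$ over the jumps $z$ of $(S_{x^2/2})$. This limit differs from $(S_{x^2/2})$ by a martingale with variance at most $C\sqrt\delta$.

By Doob's inequality and \cite[Theorem 3.2]{Bi}, it remains to show that $\sup_x|U_n(x)|$ tends to zero in probability as $n\to\infty$ and then $\delta\to0$. As before, we work in the infinite system, with $y$ in an interval $J$ of at most $n$ integers. Write
$$
(ax)\wedge\delta=\sum_{\eta\in\{\delta,\delta/2,\delta/4,\dots\}}h^\eta(x),\qquad h^\eta(x):=(ax)\wedge\eta-(ax)\wedge(\eta/2).
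$$
Fix $\eta$. For $I\subseteq\{1,\dots,K\}$, put $Y(I)=\sum_{m\in I}\sum_{y\in J}h^\eta(\ell_{y,m})$ and $w(I)=\sum_{m\in I}m/K^2\le1$. Lemmas \ref{variance} and \ref{tail} give
$$
\Var(Y(I))\le C\eta^{1/2}w(I),\qquad\E[Y(I)]\le C\eta^{-1/2}w(I).
$$

Split $\{1,\dots,K\}$ greedily into at most $C/\eta$ consecutive intervals, each of which is a singleton or has $w(I)\le\eta$. Group these intervals dyadically. There are at most $C\log(2/\eta)$ levels, and on each level the variances add up to at most $C\eta^{1/2}$. Any initial union of the intervals is a disjoint union of at most one group from each level. So the largest absolute value of a centered partial sum, taken over the ends of the intervals, has mean at most $C\eta^{1/4}\log(2/\eta)$.

Inside an interval $I$ that is not a singleton, the uncentered partial sums are monotone. Allowing these intermediate points therefore increases the maximum by at most $\max_I\E[Y(I)]\le C\eta^{1/2}$, where $I$ ranges over such intervals. Summing over $\eta$ bounds the mean of the supremum by $C\delta^{1/4}\log(2/\delta)$, which tends to zero with $\delta$.
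\end{proof}

\begin{proof}[Proof of Theorem \ref{cumulative}, part 2]
Almost surely, at every positive time, each rational particle has met all sufficiently close ones. So the finitely many blocks at time $t>0$ consist of the rational points of intervals $I$ with lengths $|I|>0$. Define
$$
\Xi:=\int_0^\tau\sum_{I\text{ a block at time }t}\delta_{|I|}\,dt.
$$
Only countably many blocks ever occur, so $\Xi$ is purely atomic. Its total mass is $\Lambda$, which is finite and not constant by Lemma \ref{total}.

The fraction of the sample lying in $I$ tends to $|I|$. For $g$ continuous on $[0,1]$, dominated convergence in $t$, with the bound $\|g\|_\infty N(t)\mathbf 1_{\{t<\tau\}}$, gives $\sum_mg(m/n)L_{n,m}\to\int g\,d\Xi$. In the circular case, Proposition \ref{exact} and Fatou's lemma give $\E[\Lambda]\le1/2$. A second application of dominated convergence then yields $\E[\int g\,d\Xi]=\int_0^1g(x)(1-x)\,dx$.

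Finally, construct the system from countably many independent Brownian motions, with filtration $(\mathcal F_t)$. As in the proof of Theorem \ref{general}, we may assume \eqref{sparse}. The blocks at the two ends of a linear sample are negligible, by the proof of Lemma \ref{edge}. So by part 1 of Lemma \ref{local}, $V_n$ differs from an $\mathcal F_{t_n}$-measurable variable by a term tending to zero in probability, where $t_n=T/n^2\to0$. For any bounded function $X$ of $\Xi$, backward martingale convergence and Blumenthal's zero-one law give $\E[X\mid\mathcal F_{t_n}]\to\E[X]$ in $L^1$. Therefore $\E[Xe^{i\theta V_n}]-\E[X]\,\E[e^{i\theta V_n}]\to0$.
\end{proof}

\begin{remark}\label{sharp}
The weights $f_n\equiv1$ satisfy the first condition in \eqref{hyp} but not the second. In the circular case, $V_n\Rightarrow\Lambda-1$, which has mean $-1/2$. On the other hand, the $\widetilde V_n$ are centered compound Poisson variables whose L\'evy measures have tails at most $Cx^{-3/2}$. They are uniformly integrable, so all their limit laws have mean $0$. The conclusion of Theorem \ref{general} therefore fails for these weights.
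\end{remark}

\end{document}
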